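# Dynamically minimal surface homeomorphisms by collapsing a forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland proved that every orientation-preserving homeomorphism of a compact orientable surface is isotopic to one whose periodic orbits are unremovable and pairwise inequivalent. We give a short proof. Two explicit formulas turn the periodic points outside the pseudo-Anosov interiors into the vertices of a finite invariant graph. Collapsing an invariant forest in this graph gives the minimal map.

## 1. The theorem

Let $M$ be a compact oriented surface, possibly with boundary. We assume $M$ connected; otherwise use first-return maps. Homeomorphisms preserve orientation, and isotopies may move boundary points. "Period" means least period, and $P_n(f)$ is the set of points of period $n$.

We use the definitions of [Bo]. Two fixed points of $f^n$ are *Nielsen equivalent* if they are joined by a path $\gamma$ with $f^n\gamma\simeq\gamma$ rel endpoints. Equivalently, some lift of $f^n$ to the universal cover $\tilde M$ fixes a lift of each. The *periodic Nielsen class* of $x\in P_n(f)$ consists of the points of $P_n(f)$ equivalent to $x$. The point $x$ is *uncollapsible* if no point of smaller period is equivalent to it.

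Let $f_t$ be an isotopy, and let $x_i\in P_n(f_i)$ for $i=0,1$. These points *correspond* if there is a continuous family $G_t$ of lifts of $f_t^n$ such that $G_i$ fixes a lift of $x_i$. They are *connected* by the isotopy if they are joined by a path $x_t\in P_n(f_t)$.

- The *strong Nielsen class* of $x$ consists of the points connected to $x$ by an isotopy that is a contractible loop in $\mathrm{Homeo}(M)$.
- A class is *essential* if its fixed point index for $f^n$ is defined and nonzero. Two orbits are equivalent, in either sense, if they contain equivalent points.
- The point $x$ is *persistent* if, under every isotopy starting at $f$, it corresponds to some point.
- It is *unremovable* if every such isotopy is homotopic rel endpoints to one that connects $x$ to some point.

**Theorem A.** *Every homeomorphism $f$ of $M$ is isotopic to a homeomorphism $\Phi$ such that, for all $n\ge1$, the set $P_n(\Phi)$ is finite and each $x\in P_n(\Phi)$ satisfies:*

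*(a) every fixed point of $\Phi^n$ Nielsen equivalent to $x$ lies on the orbit of $x$;*

*(b) $\operatorname{ind}(\Phi^n,x)\neq0$.*

**Theorem B.** *Every periodic (strong) Nielsen class of points of $\Phi$ is uncollapsible, essential and persistent (unremovable). Every such class of orbits is a single orbit. Thus $\Phi$ has the fewest orbits of each period in its isotopy class.*

*A periodic point of an arbitrary homeomorphism is persistent (unremovable) if and only if its periodic (strong) class is uncollapsible and essential.*

Together these are Boyland's main theorem and its corollary [Bo, Theorem 2.4, Corollary 2.5]. There "condensed homeomorphism" is the name for the output of his construction. Our $\Phi$, like his, is conjugate to the Thurston–Nielsen map on the interiors of the pseudo-Anosov pieces. We do not treat his subsequent application to semiconjugacies [Bo, §3].

### Previous work and what is new

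The pseudo-Anosov case goes back to Thurston [T]; see also Birman–Kidwell [BK] and Handel [Hn]. The analogue for fixed points was announced by Jiang and by Ivanov, and proved by Jiang and Guo [JG]. The sufficient conditions for persistence and unremovability are due to Jiang [J], Asimov–Franks [AF] and Hall [Ha]. For all periods and all isotopy classes, the only proof I know is Boyland's.

The new contribution is the proof of Theorem A. It compares with [Bo, §1] as follows.

| In [Bo] | Here |
|---|---|
| Flows on each surface with prescribed fixed points, and a special flow on flipped annuli | Formula (1) |
| Dehn–Thurston coordinates and finite covers, to detect twisting | Translation numbers on a strip |
| Adjusting pseudo-Anosov boundaries, merging finite-order pieces, five component cases, and a further case analysis for gluing | Formula (2) and one forest collapse |

We also cover $\chi(M)\ge0$, which [Bo] leaves to the reader. The persistence criteria, which [Bo] obtains from [J] and [Ha], are proved in §7 by the standard continuation method. No lemma of [Bo] or [JG] is used.

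Several ideas are borrowed. Section 4 and formula (3) parallel the description of fixed point classes in [JG]. Formula (1) is the classical flow on a barycentric subdivision. Collapsing invariant forests is familiar from train track theory [BeH], and Boyland himself collapses arcs in pseudo-Anosov boundaries.

## 2. Standard inputs

Besides elementary surface topology and the basic properties of the fixed point index [J, Ch. I], Theorem A uses the following facts.

**Thurston–Nielsen classification** [T, FLP]. If $\chi(M)<0$, then $f$ is isotopic to a map $\phi$ that permutes finitely many disjoint $\pi_1$-injective closed annuli, including a collar of each boundary circle. The closures of the complementary components, called *pieces*, have negative Euler characteristic. The first-return map of each piece has one of two types.

- *Finite order:* an isometry of a hyperbolic metric with geodesic boundary.
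- *Pseudo-Anosov (pA):* a pseudo-Anosov map of a closed marked surface, with each marked point blown up to its circle of directions.

In the second case the closed surface is flat with cone angles $k\pi$, where $k\geq1$, and $k\ge2$ at unmarked points. The map is affine, with derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$ for some $\lambda>1$. Each iterate has finitely many fixed points. Their index is $1-k$ if the prongs are fixed, and $1$ otherwise. The periodic points on a blown-up circle are its $2k$ horizontal and vertical directions.

**Isotopies** [FM, §2.2]. Two homeomorphisms of a disc that agree on the boundary are isotopic rel boundary (Alexander's trick). The same holds for an annulus, provided they have lifts that agree on both boundary lines of the strip.

**Geodesics** [BrH, I.7, II.1, II.5]. Consider a simply connected Euclidean 2-complex with finitely many shapes of cells, in whose vertex links every embedded loop has length at least $2\pi$. Any two points are joined by a unique local geodesic, and it is a finite chain of straight segments.

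Until §6 we assume $\chi(M)<0$.

## 3. A model with an invariant graph

We change $\phi$ by three isotopies. Note that an isotopy of the first-return map $\phi^r|A$ of an annulus is realized by changing $\phi$ on $\phi^{r-1}(A)$ alone.

**Step 1: cores.** Suppose the first-return map $h$ of an annulus $(\mathbb R/\mathbb Z)\times[-2,2]$ exchanges its boundary circles. Call this annulus *flipped*, and put $\iota(x,t)=(-x,-t)$. Since $\iota h$ preserves both circles, an isotopy rel boundary makes $h=\iota$ on $|t|\le1$. We regard this middle annulus and its images as additional, flat, finite-order pieces, called *cores*.

The annuli that now remain outside the pieces are called *necks*. No iterate exchanges the two boundary circles of a neck.

**Step 2: finite-order pieces.** Choose a $\phi$-invariant triangulation of the union of these pieces, by lifting a fine triangulation of the quotient. Subdivide it barycentrically, and give the barycentre $v$ of a $d$-simplex the weight $w_v=d+1$. In barycentric coordinates on the subdivision, put
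$$\theta\Big(\sum t_v\,v\Big)=\frac{\sum w_vt_v\,v}{\sum w_vt_v}.\tag{1}$$

This homeomorphism preserves every simplex and commutes with $\phi$. The weights in a simplex are distinct, so its only periodic points are the vertices. The same holds for $\theta\phi$, which has a power in common with $\theta$.

The weights $w_v^s$, $0\le s\le1$, give an isotopy from the identity to $\theta$. Replace $\phi$ by $\theta\phi$ on these pieces, and extend the isotopy over the adjacent necks.

**Step 3: necks.** Take one neck $(\mathbb R/\mathbb Z)\times[0,1]$ from each orbit. Lift its first-return map to the strip, and let $h_0,h_1:\mathbb R\to\mathbb R$ be the boundary maps. On a circle of $\partial M$, first make the boundary map an irrational translation by an isotopy. Every other boundary circle carries a finite nonempty set of periodic points.

Call the neck and its images *untwisted* if $h_0$ and $h_1$ have the same translation number, and *twisted* otherwise. In the untwisted case this number is rational, say $p/q$ in lowest terms. We then choose the coordinates so that $\frac1q\mathbb Z/\mathbb Z$ is a periodic orbit on both circles. Thus $h_0(j/q)=h_1(j/q)=(j+p)/q$.

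In both cases, isotope the first-return map rel boundary to
$$(x,t)\longmapsto\big((1-t)h_0(x)+t\,h_1(x),\ t^2\big).\tag{2}$$
It has no periodic point with $0<t<1$. In the untwisted case it permutes the segments $\{j/q\}\times[0,1]$. We call these segments and their images *rungs*.

Let $\psi$ be the resulting homeomorphism of $M$. Let $K\subset\operatorname{int}M$ be the union of

- the 1-skeleta of the finite-order pieces,
- the boundary circles of the pA pieces, and
- the rungs.

It is a finite $\psi$-invariant graph, whose vertices we take to be its periodic points. **Every periodic point of $\psi$ is a vertex of $K$ or lies in the interior of a pA piece.**

We say that a map *fixes* an edge if it maps the edge to itself.

**Lemma 1.** *All edges in a component $C$ of $K$ have the same period $m(C)$. The period of each vertex of $C$ divides $m(C)$.*

*Proof.* Suppose $\psi^n$ fixes an edge. It fixes both ends, since otherwise it would have a fixed point inside the edge. It preserves the cyclic order of the edges at each end, so it fixes all of them. By connectedness it fixes every edge and vertex of $C$. ∎

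A vertex of $C$ with period less than $m(C)$ is a *branch vertex*. For example, the two fixed points of $\iota$ in a core are branch vertices.

## 4. Nielsen classes of the model

A *lifted piece* is a component of the preimage of a piece in $\tilde M$. Its *sites* are its interior points and its boundary lines. Fix a lift $g$ of $\psi^n$, with $n\ge1$. We say that $g$ is *trivial* on a lifted piece if the piece has finite order and $g$ maps each of its simplices to itself.

**Lemma 2.** *Suppose $g$ preserves a lifted piece $Q$ and each of two distinct sites of $Q$. Then either $g$ is trivial on $Q$, or $Q$ covers a core and contains no fixed point of $g$.*

*Proof.* Suppose first that the piece has finite order. By Step 2, $g$ permutes the simplices of $Q$ in the same way as an orientation-preserving isometry $g_0$. Fixed points of $g$ are vertices, so $g_0$ preserves both sites.

If $Q$ is hyperbolic, $g_0$ fixes the unique shortest segment between the sites, so $g_0=\mathrm{id}$. If $Q$ covers a core, $g_0$ is a half-turn or a deck translation. A half-turn preserves only one site, and a nontrivial translation fixes no vertex. This gives the stated alternatives.

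Now suppose the piece is pA. Collapse each boundary line of $Q$ to a point, and lift a flat triangulation of the marked surface. This gives a simply connected Euclidean complex whose vertex links are lines or circles of length at least $2\pi$. The two sites become distinct fixed points of $g$.

A chain of segments is a local geodesic exactly when its angles are at least $\pi$ on every side. The affine map $g$ preserves this condition, because it preserves straight angles. So $g$ preserves the geodesic between the two points, and hence its first maximal segment with no cone point in its interior. The vector $v\ne0$ of that segment satisfies $\operatorname{diag}(\mu,\mu^{-1})v=\pm v$ for some $\mu>1$, which is impossible. ∎

**Lemma 3.** *If $g$ fixes two distinct points, then they project into one component $C$ of $K$, and $m(C)$ divides $n$.*

*Proof.* The lifted pieces, joined along lifted necks, form a tree. Let $Q_0,\dots,Q_r$ be the path in this tree from the piece containing the first point to the piece containing the second. The map $g$ preserves each $Q_i$ and each strip between them.

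Each $Q_i$ therefore has an invariant *entry* site and an invariant *exit* site. These are the lines facing $Q_{i-1}$ and $Q_{i+1}$, except that at the two ends of the path we use the sites containing the given points. We claim:

> $(\ast)$ Either $g$ is trivial on $Q_i$, or the entry and exit of $Q_i$ are the same boundary line, and this line contains one of the given points.

Lemma 2 gives $(\ast)$ unless $0<i<r$ and $Q_i$ covers a core. In that case $Q_{i\pm1}$ do not cover cores, so $(\ast)$ holds for them. Hence $g$ has fixed points on both boundary lines of the strip $\tilde A\supset Q_i$ that covers the flipped annulus $A$.

Let $D$ generate the deck group of $\tilde A\to A$, and let $H$ lift the first-return map of $A$. Then $H$ exchanges the two lines, $HDH^{-1}=D^{-1}$, and $H^2$ is trivial on $Q_i$. On $\tilde A$ we have $g=D^jH^{2k}$ for some $j,k$. So the conjugate $HgH^{-1}=D^{-2j}g$ also has fixed points on both lines. Comparing translation numbers on one line gives $j=0$. This proves $(\ast)$.

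By $(\ast)$, each strip on the path has fixed points on both boundary lines. On that strip, $g$ is a positive power of a lifted first-return map, composed with a deck translation. The two boundary translation numbers of the return map are therefore equal. So the neck is untwisted, and a rung joins its two boundary circles.

Together with $(\ast)$, this shows that the given points project into one component $C$ of $K$. Finally, $g$ fixes an edge of $Q_0$. Indeed, either it is trivial there, or it preserves an oriented boundary line and fixes a vertex on it. Lemma 1 gives $m(C)\mid n$. ∎

## 5. The collapse

### Construction of $\Phi$

Declare every branch vertex a *root*. In each orbit of components of $K$ without branch vertices, choose one orbit of vertices and declare these roots too. The set $R$ of roots is invariant and meets every component of $K$.

For each vertex $v\notin R$, choose an edge $e(v)$ leading to a vertex nearer to $R$, where distance counts edges. Since $v$ is not a branch vertex, $v$ and $e(v)$ have the same period. We can therefore choose at one vertex of each orbit and extend by $e(\psi v)=\psi(e(v))$. The vertices and the chosen edges form an invariant forest $T$, with one tree $T_x$ for each root $x$.

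Choose disjoint disc neighbourhoods of the trees, with union $B$. Then choose regular neighbourhoods, also discs, whose union $B'$ satisfies $B'\cup\psi^{-1}B'\subset\operatorname{int}B$. There is a map $c:M\to M$, supported in $B'$, that sends each $T_x$ to $x$ and maps $M\setminus T$ homeomorphically onto $M\setminus R$. It is homotopic to the identity.

Since $\psi$ permutes the fibres of $c$, the equation
$$\Phi\circ c=c\circ\psi$$
defines a homeomorphism $\Phi$. The map $\psi^{-1}\Phi$ is supported in the discs of $B$. By Alexander's trick, $\Phi$ is isotopic to $\psi$, and hence to $f$.

The map $c$ identifies the periodic points of $\Phi$, equivariantly, with the roots and the periodic points in the pA interiors. In particular each $P_n(\Phi)$ is finite. We use this identification below.

### Proof of (a)

Let $x\in P_n(\Phi)$, and let $y\ne x$ be an equivalent fixed point of $\Phi^n$. Since $c$ is a homotopy equivalence and $\Phi c=c\psi$, these points are also equivalent for $\psi^n$.

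By Lemma 3 they are roots in one component $C$, and $m(C)\mid n$. So the root $x$ is not a branch vertex. By the choice of $R$, all roots in $C$ then lie on one orbit. ∎

### Proof of (b)

Write $L$ for the Lefschetz number, and $\operatorname{ind}(h,A)$ for the sum of the indices of the fixed points in $A$.

**Lemma 4.** *Let $h$ be a homeomorphism, with finitely many fixed points, of a compact and possibly disconnected surface $X$. Let $A=h(A)$ be a subpolyhedron. Then $\operatorname{ind}(h,A)-L(h|A)$ depends only on the conjugacy class of $h|X\setminus A$.*

*Proof.* By the Lefschetz–Hopf theorem and the exact sequence of the pair, this number is the Lefschetz number of $h$ on $H^*(X,A)=H_c^*(X\setminus A)$, minus $\operatorname{ind}(h,X\setminus A)$. ∎

Let $x\in P_n(\Phi)$ and $h=\psi^n$. If $x$ lies in a pA interior, its index is $1$, or $1-k$ with $k\ge2$. So let $x$ be a root. Lemma 4, applied to $M$ and $M/T_x$, gives
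$$\operatorname{ind}(\Phi^n,x)=\operatorname{ind}(h,T_x).$$

*Suppose $x$ is a branch vertex.* It is the only fixed point of $h$ in $T_x$, and $h$ rotates the edges and sectors at $x$ nontrivially. In a chart centred at $x$ in which the edges are rays, $h(z)$ never lies on the ray through $z\neq0$. So $z-sh(z)\ne0$ for $0\le s\le1$, and the index is $1$.

*Suppose $x$ is not a branch vertex.* Then its component $C$ has no branch vertices, and $n=m(C)$. Let $Y$ be the union of $C$ with the finite-order pieces and untwisted necks that meet it. This is a cell complex with 1-skeleton $C$. The map $h$ preserves each cell with its orientation, so $L(h|Y)=\chi(Y)$.

Compactify $M\setminus Y$ to a surface by adding a point $z$ at each end. The extension $\hat h$ of $h$ fixes these points, and Lemma 4 gives
$$\operatorname{ind}(h,Y)-\chi(Y)=\sum_z\big(\operatorname{ind}(\hat h,z)-1\big).$$
Each end lies in a twisted neck or in a pA piece. In a neck, $z$ is a sink or a source by (2), and has index $1$. In a pA piece, $z$ has $k_z\ge1$ fixed prongs and index $1-k_z$. Since circles and annuli have Euler characteristic zero,
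$$\operatorname{ind}(h,Y)=\sum_{\text{finite-order pieces }P\subset Y}\chi(P)\;-\sum_{\text{pA ends }z}k_z.\tag{3}$$

No core occurs in $Y$, since cores contain branch vertices. So every piece and every end in (3) contributes a negative amount, and there is at least one of them. Hence $\operatorname{ind}(h,Y)<0$.

This number is the sum of $\operatorname{ind}(\Phi^n,y)$ over the roots $y\in C$. These roots lie on the orbit of $x$, so their indices are equal. Thus $\operatorname{ind}(\Phi^n,x)<0$. ∎

## 6. Surfaces with $\chi(M)\ge0$

The sphere and disc have one isotopy class each, the annulus has two, and those of the torus form $SL_2(\mathbb Z)$. We may work up to conjugacy. The following maps visibly satisfy Theorem A:

- $z\mapsto z+1$ on the Riemann sphere;
- an irrational rotation of the disc or annulus;
- $(x,y)\mapsto(x+ky,\,y+\sqrt2)$ on the torus, for trace $2$;
- a linear torus map with $|\text{trace}|>2$, since each lift of each iterate has exactly one fixed point, of index $\pm1$.

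For the remaining classes, start at Step 2 with the following pieces.

- For the flip $\iota$ of the annulus, take one core and two collars.
- For a linear torus map of finite order greater than one, take the flat torus as a single piece.
- For trace $-2$ and infinite order, use $\phi(x,y)=(-x-ks(y),-y)$ with $k\ne0$. Here $s$ is continuous, odd, zero near $0$, and satisfies $s(y+\frac12)=s(y)+\frac12$. Take cores around $y=0$ and $y=\frac12$.

In the first two cases there is only one lifted piece. In the third, $\phi^2(x,y)=(x+2ks(y),y)$, so a lift of $\phi^n$ that preserves two lifted cores translates them by different amounts.

In each case, then, the fixed points of a lift $g$ of $\psi^n$ lie in one lifted piece. If there are two of them, the Euclidean isometry $g_0$ of Lemma 2 is the identity. So Lemma 3 holds. Every component of $K$ contains a branch vertex, so §5 applies without using (3). This completes the proof of Theorem A. ∎

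## 7. Persistence

We use two further classical facts.

First, $\mathrm{Homeo}(M)$ is locally contractible [EK]. So the component containing $f$ has a universal cover $\tilde{\mathcal H}$.

Second, an orientation-preserving plane homeomorphism with a periodic point has a fixed point (Brouwer; see [Fa]). The same therefore holds for lifts to $\tilde M$ of homeomorphisms of $M$. If there is boundary, attach $\partial M\times[0,\infty)$ and extend the map as a product. On the sphere, use the Lefschetz theorem.

Put $E=\{(\tilde u,y)\in\tilde{\mathcal H}\times M: y\in P_n(u)\}$, where $u$ is the homeomorphism under $\tilde u$.

**Lemma 5.** *The path components of $E$ are open.*

*Proof.* First let $(\tilde u_0,y_0)\in E$ with $y_0\in\operatorname{int}M$. Working locally, identify $\tilde u$ with $u$, and record a periodic point by its orbit in $M^n$. Let $o$ be the orbit of $y_0$. For tuples $a$ near $o$, choose homeomorphisms $k_a$, continuous in $a$, with $k_o=\mathrm{id}$ and $k_a(o_i)=a_i$.

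For $(u,a)$ near $(u_0,o)$, put $b=(ua_{n-1},ua_0,\dots,ua_{n-2})$, which is also near $o$. Then $k_ak_b^{-1}u$ permutes the $a_i$ cyclically. So the continuous map $(u,a)\mapsto(k_ak_b^{-1}u,a)$ sends a path-connected neighbourhood $U$ of $(u_0,o)$ into $E$, and it fixes $U\cap E$. Hence $U\cap E$ lies in one path component.

For boundary points, let $e_s$, $0\le s\le1$, be an isotopy of embeddings, starting at the identity, that pushes $M$ off the collar $\partial M\times[0,s)$ along the collar lines. Let $u_s$ equal $e_sue_s^{-1}$ on $e_s(M)$, and $u|_{\partial M}\times\mathrm{id}$ on that collar. The homotopy $(u,y)\mapsto(u_s,e_sy)$ lifts to $E$. It moves all points continuously, within their path components, to the case already treated. ∎

Let $f_t$ be an isotopy, with lift $\tilde f_t$ to $\tilde{\mathcal H}$, and let $x\in P_n(f_0)$. Let $G_t$ be continuous lifts of $f_t^n$ to $\tilde M$ such that $G_0$ fixes a lift of $x$. Define:

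- $Z_t$, the projection of $\operatorname{Fix}G_t$ to $M$;
- $W_t$, the set of $y$ such that $(\tilde f_t,y)$ lies in the path component of $(\tilde f_0,x)$ in $E$.

Thus $W_0$ is the strong class of $x$. The set $W_1$ consists of the points connected to $x$ by an isotopy homotopic to $f_t$ rel endpoints, and it is empty or a strong class. Carrying $G_0$ and its fixed point along a path in $E$ shows that $W_t\subset Z_t$.

**Proposition 6.** *If $x$ is uncollapsible, then $Z_t\subset P_n(f_t)$, and the indices of $Z_t$ and $W_t$ are defined and independent of $t$.*

*Proof.* Suppose $G_t$ fixes a lift $\tilde y$ of a point of period $k<n$. Let $H_t$ be the lift of $f_t^k$ fixing $\tilde y$. Then $G_t=H_t^{n/k}$. Continuing along the isotopy gives $G_0=H_0^{n/k}$, where $H_0$ lifts $f_0^k$. By Brouwer's theorem $H_0$ has a fixed point. Its projection is equivalent to $x$ and has smaller period, a contradiction.

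The set $Z=\{(t,y):y\in Z_t\}$ is open and closed in $\{(t,y):f_t^n(y)=y\}$, because the deck transformation taking $\tilde y$ to $G_t\tilde y$ is locally constant. We have just shown that $(t,y)\mapsto(\tilde f_t,y)$ maps $Z$ into $E$. By Lemma 5, $\{(t,y):y\in W_t\}$ is open and closed in $Z$. Homotopy invariance of the index applies to both sets. ∎

**Proof of Theorem B.** Let $x\in P_n(\Phi)$. By (a), $x$ is uncollapsible, and its periodic and strong classes lie in its orbit. The points of an orbit have equal indices, so both classes are essential by (b).

For any homeomorphism, Proposition 6 shows that an uncollapsible essential periodic class has $Z_1\ne\emptyset$ under every isotopy. Likewise, an uncollapsible essential strong class has $W_1\neq\emptyset$. These statements are persistence and unremovability.

Suppose points $x,x'$ of $\Phi$ correspond, under one isotopy, to points $y,f^j(y)$ of $f$. Then $\Phi^j(x)$ and $x'$ both correspond to $f^j(y)$, so they are equivalent. By (a) they lie on one orbit. Hence distinct orbits of $\Phi$ give distinct orbits of $f$, with the same periods.

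Finally, let $y\in P_n(f)$ be persistent (unremovable). Under an isotopy from $f$ to $\Phi$, it corresponds (is connected) to some $x\in P_n(\Phi)$. Apply Proposition 6 to $x$ and the reversed isotopy. It shows that $y$ is uncollapsible, and that its periodic (strong) class has the same nonzero index as that of $x$. ∎
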